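\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\p}{\partial}
\newcommand{\lr}{\longrightarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[Gong's theorem on elliptic boundary conditions]
{A short proof of Gong's theorem\\ on elliptic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a first-order elliptic differential operator on a compact manifold
$M$ with boundary. Gong's theorem says that a Fredholm boundary condition for
$D$ forces $\p[D]=0$ in $K_1(\p M)$, and that $\p[D]=0$ yields an elliptic
boundary condition, stably in every dimension and for $D$ itself when
$\dim M\neq4,5,6,7$. We give a short, complete proof which never computes
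$\p[D]$ and does not use the Calder\'on projection. One direction comes from
reflection in the boundary, the other from a single null-homotopy of the symbol.
\end{abstract}

\maketitle

Throughout, $M$ is a compact smooth manifold of dimension $n$, with interior
$M^\circ$ and boundary $Y$. We are given Hermitian bundles $E_0,E_1$ of rank
$N>0$ and a first-order differential operator
$D:C^\infty(E_0)\to C^\infty(E_1)$, elliptic up to the boundary, with principal
symbol $p$. Components can be treated one at a time, so we take $M$ connected
and $Y$ nonempty. Fix a Riemannian metric, let $\nu$ be the inward unit conormal,
and identify $T^*Y$ with $\nu^\perp$. We write
$\gamma:H^1(M,\cdot)\to H^{1/2}(Y,\cdot)$ for restriction to the boundary. For a
locally compact space $U$, the group $K^0(U)$ has compact supports and
$K_0(U)=KK(C_0(U),\C)$.

Baum, Douglas, and Taylor \cite{BDT} attach to $D$ a class $[D]$ in
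$K_0(M,Y)\cong K_0(M^\circ)$. This group lies in an exact sequence
\begin{equation}\label{exact}
K_0(M)\lr K_0(M^\circ)\stackrel{\p}{\lr}K_1(Y),
\end{equation}
whose first map is restriction. The following is Gong's formulation \cite{Gong}
of a conjecture of Baum and Douglas \cite{BD}.

\begin{conj}
One has $\p[D]=0$ exactly when, for some bundle $E_2$ on $Y$ and some
zeroth-order pseudo-differential operator $B$ from $E_0|_Y$ to $E_2$, the map
\begin{equation}\label{bvp}
(D,\beta):H^1(M,E_0)\lr L^2(M,E_1)\oplus H^{1/2}(Y,E_2)
\end{equation}
with $\beta=B\gamma$ is Fredholm.
\end{conj}

\begin{rem}\label{ell}
Let $b$ be the principal symbol of $B$. One calls $B$ an \emph{elliptic boundary
condition} if, for every nonzero $\xi\in T^*_yY$, the map $u\mapsto b(\xi)u(0)$
takes the solutions of $p(\xi-i\nu\frac{d}{dt})u=0$ that are bounded for $t\geq0$
bijectively onto $(E_2)_y$. In that case \eqref{bvp} is Fredholm
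\cite[\S20.1]{Hor}.
\end{rem}

\begin{rem}\label{trans}
One may instead take $\beta=\gamma B_M$. Here $B$ is a zeroth-order
pseudo-differential operator on a neighborhood of $M$ in a closed $n$-manifold,
with the transmission property at $Y$, and $B_M$ means: extend by zero, apply
$B$, restrict to $M$. The transmission property survives multiplication by
smooth functions on either side. If $A$ has this property and has order $0$ or
$-1$, then $A_M$ maps $H^1(M)$ boundedly to $H^1(M)$ or $H^2(M)$, respectively
\cite{Bout}. We need nothing else about such operators.
\end{rem}

We prove the two theorems announced in \cite{Gong}, in slightly sharper form.

\begin{thm}[``only if'' part]\label{onlyif}
Let $\beta:H^1(M,E_0)\to H^{1/2}(Y,E_2)$ be a bounded operator such that
$[\beta,f]$ is compact for all $f\in C^\infty(M)$. If \eqref{bvp} is Fredholm,
then $\p[D]=0$. This applies to

\textup{(i)} $\beta=B\gamma$ as in the conjecture, and to

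\textup{(ii)} $\beta=\gamma B_M$ as in Remark \textup{\ref{trans}}.
\end{thm}

\begin{thm}[``if'' part]\label{if}
Suppose $\p[D]=0$. Then $D\oplus D_1$ has an elliptic boundary condition for
some first-order elliptic differential operator $D_1$ on $M$ with $[D_1]=0$.
The operator $D$ itself has one if $n\neq4,5,6,7$, and more generally if
\[
(n,N)\neq(4,4),\ (5,4),\ (6,8),\ (7,8).
\]
\end{thm}

We do not decide the conjecture for these four pairs.

Gong outlines a proof of Theorem \ref{onlyif} that trivializes a cycle for
$\p[D]$ by means of the Calder\'on projection and functional calculus for Boutet
de Monvel operators. He deduces Theorem \ref{if} from two lemmas, a criterion for
$\p[D]=0$ and a lower bound for $N$, whose proofs are not given in \cite{Gong}.
The known route to the criterion is to compute $\p[D]$ through the Calder\'on
projection and then apply Poincar\'e duality; see \cite{BDT} and
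\cite[Theorem 1.5 and the discussion after it]{Fries}.

Here $\p$ enters only through the exactness of \eqref{exact}. The idea that a
boundary condition should lift $[D]$ to $K_0(M)$ goes back to \cite{BD,BDT}.
Fries \cite{Fries} states this without proof for elliptic conditions. Engel and
Lyko \cite{EL} prove it for regular realizations whose domain is stable under
multiplication by functions. A pseudo-differential condition need not give such
a domain. We avoid the problem by making $\beta$ a component of the cycle. For
Theorem \ref{if} we show that a lift makes the symbol null-homotopic over $Y$.
This one homotopy supplies what is needed from both of Gong's lemmas, for even
and odd $n$ alike.

We use the following standard facts.

\smallskip
(A) \emph{Cycles} \cite{HR,BDT}. Call an operator $R$ between Hilbert space
representations of $C_0(U)$ locally compact if all $fR$ and $Rf$ are compact. A
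bounded operator that commutes with $C_0(U)$ modulo compact operators, and is
invertible modulo locally compact ones, defines by polar decomposition a class in
$K_0(U)$. Locally compact perturbations do not change the class.

Let $U$ be the interior of a compact manifold, possibly without boundary, and let
$a$ be an invertible symbol on the cosphere bundle of that manifold. Say that a
bounded operator $F$ on $L^2$ sections \emph{has symbol $a$} if, for
$f\in C_c^\infty(U)$, both $fF$ and $Ff$ agree modulo compact operators with a
compactly supported zeroth-order pseudo-differential operator with symbol $fa$.
The class $[a]\in K_0(U)$ of such an $F$ depends only on the homotopy class of
$a$, is compatible with restriction to open subsets, and vanishes for $a=1$.
Finally $[D]=[p]$; a check is included in Remark \ref{check}.

\smallskip
(B) \emph{The Bott symbol has index one} \cite{At68,At70,AS}. For a locally
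compact parameter space $S$ there is a slant product
$K^0(S\times U)\otimes K_0(U)\to K^0(S)$, natural for open inclusions in $U$. On a
closed manifold $X$ it is given by
\[
w/[a]=\ind(w\cdot\sigma),
\]
where $\sigma\in K^0(T^*X)$ is the class of $a$ and
$\ind:K^0(S\times T^*X)\to K^0(S)$ is the index of families. The graph of a map
$g:S\to X$ has tubular neighborhood $g^*TX\otimes\C$ in $S\times T^*X$. If
$g_!:K^0(S)\to K^0(S\times T^*X)$ is the Thom isomorphism followed by extension by
zero, then $\ind\circ\, g_!=\mathrm{id}$. (This is the simplest case of the index
theorem for families: for an embedding $j:X\to\R^m$ the map $jg$ is
null-homotopic, so $j_!g_!$ is the Bott isomorphism.)

\smallskip
(C) \emph{Bott periodicity} \cite{At68}. For compact $Z$, sending an idempotent
matrix $P$ over $C(Z)$ to the loop $e^{2i\theta P}$, $0\leq\theta\leq\pi$, gives a
natural isomorphism $K^0(Z)\cong\pi_1GL_\infty(C(Z))$.

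\smallskip
(D) \emph{Stable range} \cite{Hus}. The map $\pi_kGL_N(\C)\to\pi_kGL_\infty(\C)$
is bijective for $k<2N$. On a finite complex of dimension at most $2r$, each
$K^0$-class of rank $r$ is represented by a bundle of rank $r$, unique up to
isomorphism.

\smallskip
(E) \emph{Projective space} \cite[Theorem 7.3]{Ad}. If $L$ is the complexified
tautological line bundle, then $[L]-1$ has order $2^{\lfloor n/2\rfloor}$ in
$K^0(\R P^n)$.

\begin{proof}[Proof of Theorem \textup{\ref{onlyif}}]
Double $M$ and $E_0$ along $Y$, and let $\rho$ be the reflection. Using
$\rho$-invariant metrics and a $\rho$-invariant connection on the double, form the
pseudo-differential operator $(1+\nabla^*\nabla)^{-1/2}$ of order $-1$
\cite{See}. It commutes with $\rho$. Even extension identifies $L^2(M,E_0)$ and
$H^1(M,E_0)$ with the $\rho$-invariant $L^2$ and $H^1$ sections on the double, so
this operator restricts to an isomorphism
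\[
J:L^2(M,E_0)\lr H^1(M,E_0).
\]
On the boundary take the isomorphism
$J'=(1+\nabla^*\nabla)^{1/4}:H^{1/2}(Y,E_2)\to L^2(Y,E_2)$. Then
\[
F=(DJ,\ J'\beta J):L^2(M,E_0)\lr L^2(M,E_1)\oplus L^2(Y,E_2)
\]
is Fredholm.

Let $f$ be a smooth $\rho$-invariant function. Taking the commutator with $f$
lowers the order of $J$, $J'$, and $D$ by one. By Rellich's lemma these
commutators are compact between the indicated spaces, and $[\beta,f]$ is compact
by hypothesis. So $[F,f]$ is compact. Such $f$ are dense in $C(M)$, and therefore
$F$ defines a class in $K_0(M)$.

Now let $f\in C_c^\infty(M^\circ)$. It acts as zero on $L^2(Y,E_2)$. Hence the
second component of $F$ is locally compact over $M^\circ$, and $[F]$ restricts to
the class of $DJ$. The reflected copy of $\supp f$ misses $M$, so it contributes
only a smoothing operator to $DJf$. Thus $DJ$ has symbol $p$, up to a positive
scalar factor. By (A), $[F]$ restricts to $[D]$, and \eqref{exact} gives
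$\p[D]=0$.

In cases (i) and (ii), $[\beta,f]$ equals $[B,f]\gamma$ and $\gamma[B,f]_M$,
respectively. As $[B,f]$ has order $-1$, both map $H^1(M)$ boundedly to
$H^{3/2}(Y)$, hence compactly to $H^{1/2}(Y)$.
\end{proof}

We turn to Theorem \ref{if}. For $n=1$ the condition in Remark \ref{ell} is
empty, so assume $n\geq2$. Let $\Sigma$ be the unit sphere bundle of $T^*M|_Y$, and
let $\pi:S^*Y\to Y$ be that of $T^*Y$. Put
\[
q(\zeta)=p(\nu)^{-1}p(\zeta)\quad(\zeta\in T^*M|_Y),\qquad
\tau(\xi)=iq(\xi)\quad(\xi\in S^*Y).
\]
Since $q(\xi+s\nu)=s-i\tau(\xi)$ is invertible for real $s$, no eigenvalue of
$\tau(\xi)$ is imaginary. Let $P(\xi)$ be the spectral projection of $\tau(\xi)$
for the right half-plane, and let $V_+\subset\pi^*E_0$ be its range. The equation
in Remark \ref{ell} reads $u'+\tau u=0$, so $V_+$ consists of the initial values
of its bounded solutions.

Adding to $E_0|_Y$ a complementary bundle, on which we set $q=1$ and $P=0$, we may
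regard $q$ as a map $\Sigma\to GL_\infty(\C)$.

\begin{lem}\label{null}
If $\p[D]=0$, then $q:\Sigma\to GL_\infty(\C)$ is null-homotopic.
\end{lem}

\begin{lem}\label{conseq}
If $q:\Sigma\to GL_\infty(\C)$ is null-homotopic, then

\textup{(i)} $[V_+]=\pi^*e$ for some $e\in K^0(Y)$\textup{;}

\textup{(ii)} $2^{\lfloor n/2\rfloor}$ divides $N$.
\end{lem}

In Lemma \ref{null} we recover the symbol by pairing with a Thom class near the
diagonal. This is the idea behind Poincar\'e duality in $K$-theory
\cite{At70,Kas}, and the rotation we use is Atiyah's \cite{At68}. Lemma
\ref{conseq}(i) is a form of the Atiyah--Bott obstruction \cite{AB}, and the
deformation of $\tau$ in its proof is theirs; see also \cite[Theorem 4]{SSS}.
Part (ii) is a variant, with one extra dimension, of the bound of Adams, Lax, and
Phillips \cite{ALP} for linear families of invertible matrices.

\begin{proof}[Proof of Lemma \textup{\ref{null}}]
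Choose a collar $Y\times[0,1]$ and put $U=Y\times(0,1)$. By \eqref{exact}, $[p]$
comes from $K_0(M)$. The inclusion $C_0(U)\subset C(M)$ factors through the
contractible algebra $C_0(Y\times[0,1))$, so $[p]|_U=0$. Identify the bundles on
the collar with pullbacks from $Y$. The homotopy $p(y,st;\zeta)$, $0\leq s\leq1$,
joins $p$ to the symbol $a=p(y,0;\zeta)$. This is independent of $t$, so it is
defined on the closed manifold $X=Y\times\R/\mathbb Z\supset U$, and $[a]|_U=0$.

Let $Z=Y\times\{\frac12\}$ and $S=T^*X|_Z\cong TX|_Z$, and let $g:S\to X$ be the
projection. Write $\sigma\in K^0(T^*X)$ for the class of $a$ and
$\sigma_Z\in K^0(S)$ for its restriction. We claim that $\sigma_Z=0$. For small
$\varepsilon$, the set
\[
O=\{(\xi,\exp_zv):\ z\in Z,\ \ \xi,v\in S_z,\ \ |v|<\varepsilon\}
\]
is an open copy of $S\oplus S$ in $S\times U$. Let $\lambda$ be the Thom class of
$S\otimes\C\to Z$, and let $w=\lambda(v-i\xi)\in K^0(O)$, extended by zero to
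$S\times X$. Since $w$ comes from $S\times U$, we have $w/[a]=0$.

Parallel transport identifies the part of $S\times T^*X$ over $O$ with
$S\oplus S\oplus S$, with coordinates $(\xi,v,\eta)$. Sliding the base point of
$\sigma$ from $\exp_zv$ back to $z$ gives the first equality in
\[
w\cdot\sigma=\lambda(v-i\xi)\,\sigma_Z(\eta)
=\lambda(v+i\eta)\,\sigma_Z(\xi)=g_!\sigma_Z .
\]
The second holds because $(\xi,\eta)\mapsto(-\eta,\xi)$ is joined to the identity
by rotations, and the third is the definition of $g_!$. By (B),
$\sigma_Z=\ind(w\cdot\sigma)=w/[a]=0$, as claimed.

Identify $S$ with $T^*M|_Y$. The exact sequence of its ball and sphere bundles is
\[
K^{-1}(Y)\lr K^{-1}(\Sigma)\lr K^0(S),
\]
and the second map sends $[q]$ to $\pm\sigma_Z=0$. So $[q]$ is pulled back from
$Y$. But $q=1$ along the section $\nu$ of $\Sigma$, and hence $[q]=0$.
\end{proof}

\begin{proof}[Proof of Lemma \textup{\ref{conseq}}]
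(i) Write the points of $\Sigma$ as $\nu\cos\theta-\xi\sin\theta$, with
$\xi\in S^*Y$ and $0\leq\theta\leq\pi$. On $E_0$ we have
$q=\cos\theta+i\tau(\xi)\sin\theta$. Along the segment from $\tau$ to $2P-1$ no
eigenvalue becomes imaginary. So $q$ is homotopic, through automorphisms of $E_0$
over $\Sigma$, to $e^{i\theta(2P-1)}=e^{-i\theta}e^{2i\theta P}$, and then to
$e^{2i\theta P}$.

By hypothesis there is thus a homotopy $h_s:\Sigma\to GL_\infty(\C)$ from
$h_0=e^{2i\theta P}$ to $h_1=1$. Replacing $h_s$ by $h_s(\nu)^{-1}h_s$, we may
assume $h_s(\nu)=1$. View $h$ as a map from the $(\theta,s)$-rectangle to
$GL_\infty(C(S^*Y))$. It equals $1$ on the sides $\theta=0$ and $s=1$. The loop
$e^{2i\theta P}$ on the side $s=0$ is therefore homotopic to the loop
$h_{1-s}(-\nu)$ on the side $\theta=\pi$. The latter is pulled back from $Y$, and
(C) gives (i).

(ii) Restrict $q$ to one fibre, where it is an odd map $S^{n-1}\to GL_N(\C)$. For
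a fixed vector $u\neq0$, the real-linear map $\zeta\mapsto q(\zeta)u$ is
injective, so $n\leq2N$. By (D), our map is null-homotopic already in $GL_N(\C)$.
Extend it over the upper hemisphere of $S^n$, and then over the lower one by
oddness. An odd map $S^n\to GL_N(\C)$ trivializes $L^{\oplus N}$ over $\R P^n$.
Hence $N([L]-1)=0$, and (E) gives (ii).
\end{proof}

The last step is Gong's stable range argument.

\begin{proof}[Proof of Theorem \textup{\ref{if}}]
It suffices to find a bundle $E_2$ on $Y$ and an isomorphism
$\psi:V_+\to\pi^*E_2$. Both can then be taken smooth, and any $B$ with principal
symbol $\psi P$ is an elliptic boundary condition.

By the lemmas, $[V_+]=\pi^*e$. In particular $V_+$ has the same rank at $\xi$ and
at $-\xi$. Since $P(-\xi)=1-P(\xi)$ on $E_0$, this rank is $N/2$. If
\[
N\geq2n-3=\dim S^*Y\ \ (\geq\dim Y),
\]
then (D) shows first that $e=[E_2]$ for a bundle $E_2$, and then that
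$V_+\cong\pi^*E_2$.

Suppose instead that $N<2n-3$. We know that $2^{\lfloor n/2\rfloor}$ divides $N$,
and $2^{\lfloor n/2\rfloor}\geq2n-3$ for $n=2$ and for $n\geq8$. This leaves the
four excluded pairs and $(n,N)=(3,2)$. In the last case $V_+$ is a line bundle, so
$V_+\cong\det[V_+]\cong\pi^*\det e$.

For the stable assertion, in any dimension, let $D_1=d+d^*$ act on the complex
forms of all degrees. Its symbol $p_1$ is self-adjoint, so
$p_1\cos s+i\sin s$, $0\leq s\leq\pi/2$, joins it to a constant through invertible
symbols. By (A), $[D_1]=0$. Thus $\p[D\oplus D_1]=0$, and $D\oplus D_1$ acts on a
bundle of rank $N+2^n\geq2n-3$. This case was settled above.
\end{proof}

\begin{ex}
If $\p[D]=0$, then $D\oplus D$ has an elliptic boundary condition in every
dimension. Indeed, its rank is divisible by $2^{\lfloor n/2\rfloor+1}$, which
rules out the four pairs.
\end{ex}

\begin{ex}
For even $n$, the half-spinor bundles of a $\mathrm{spin}^c$ manifold have rank
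$2^{n/2-1}$. So Lemmas \ref{null} and \ref{conseq}(ii) recover, from the rank
alone, the fact \cite{BDT} that the Dirac operator has $\p[D]\neq0$.
\end{ex}

\begin{rem}\label{check}
For completeness we recall why $[D]=[p]$. In \cite{BDT}, $[D]$ is the class of the
cycle $DA^{-1/2}$, where $D$ is given its maximal domain and $A=1+D^*D$. Let
$f\in C_c^\infty(M^\circ)$. On the double choose a self-adjoint elliptic
second-order differential operator $A'\geq1$ that agrees with $A$ near $\supp f$.
With $R=(A+s^2)^{-1}$ and $R'=(A'+s^2)^{-1}$,
\[
D(fR'-Rf)=(DR)\,([A',f]R').
\]
Both factors have norm $O((1+s^2)^{-1/2})$, and the second is compact. Applying
$\frac2\pi\int_0^\infty ds$ shows that $Df(A')^{-1/2}-DA^{-1/2}f$ is compact. By
\cite{See}, the cycle therefore has symbol $p(p^*p)^{-1/2}$, which is homotopic
to $p$.
\end{rem}

\end{document}
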